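\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\mathfrak p}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\n}{{\boldsymbol n}}
\newcommand{\g}{{\boldsymbol g}}
\newcommand{\X}{{\boldsymbol X}}
\newcommand{\Y}{{\boldsymbol Y}}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}

\title[Values of Mahler functions]{A short proof of the Adamczewski--Faverjon theorem on values of Mahler functions}
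\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczewski and Faverjon proved that values of Mahler functions, taken at multiplicatively independent algebraic points or attached to pairwise multiplicatively independent parameters, are algebraically independent unless one of them lies in the field of definition. We give a short and elementary proof of the full theorem. The coefficients of an iterated linear relation are treated as new variables, and a norm turns the relation into the vanishing of a single power series along a Zariski dense sequence. A dimension count and Liouville's inequality rule this out. No earlier result from Mahler's method is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An irrational number whose digits are simple in base $2$ ought to look complicated in base $10$. Furstenberg \cite{Fu70} gave this expectation a dynamical form. When ``simple'' means ``produced by a finite automaton'', it is a theorem of Adamczewski and Faverjon \cite{AF20}, who derived it from a general statement about Mahler functions. Our purpose is to give a short proof of that statement.

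We write $\Q$ for the algebraic closure of $\mathbb Q$ in $\C$, and $\mathbb K\{z\}$ for the ring of convergent power series over a subfield $\mathbb K$ of $\C$. For an integer $q\geq2$, a \emph{$q$-Mahler function} is a series $f\in\Q\{z\}$ that satisfies an equation
\begin{equation}\label{eq:mahler}
p_0(z)f(z)+p_1(z)f(z^q)+\cdots+p_m(z)f(z^{q^m})=0,
\end{equation}
with $p_0,\ldots,p_m\in\Q[z]$ not all zero. Such a series extends meromorphically to the open unit disc, and it is \emph{well-defined} at every point of the disc that is not a pole.

\begin{thm}[Adamczewski--Faverjon]\label{thm:main}
Let $\mathbb K$ be a subfield of $\Q$ and let $r\geq1$. For $1\leq i\leq r$, consider an integer $q_i\geq2$, a $q_i$-Mahler function $f_i\in\mathbb K\{z\}$, and a point $\alpha_i\in\mathbb K$, $0<|\alpha_i|<1$, at which $f_i$ is well-defined. Suppose that
\begin{itemize}
\item[(i)] $\alpha_1,\ldots,\alpha_r$ are multiplicatively independent, or
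\item[(ii)] $q_1,\ldots,q_r$ are pairwise multiplicatively independent.
\end{itemize}
If none of the numbers $f_1(\alpha_1),\ldots,f_r(\alpha_r)$ lies in $\mathbb K$, then they are algebraically independent over $\Q$.
\end{thm}

The case $r=1$ was obtained in \cite{AF17}, building on theorems of Nishioka \cite{Ni90} and Philippon \cite{Ph15}. For inhomogeneous equations of order one, several points had been treated by Kubota \cite{Ku77}, among others, and several parameters $q_i$ by Nishioka \cite{Ni94}. In \cite{AF20}, Theorem \ref{thm:main} is deduced from lifting and purity theorems for general monomial transformations. We neither use nor reprove those theorems.

The proof below is direct and includes the case $r=1$. It relies only on basic field theory, basic complex analysis, and the standard inequalities for the Weil height.

\subsection*{Organization of the paper}
Section \ref{sec:results} states the two intermediate results, Theorems \ref{thm:criterion} and \ref{thm:linear}, and compares the argument with earlier ones. Section \ref{sec:notation} fixes notation. The only Diophantine step is the vanishing lemma of Section \ref{sec:vanishing}, from which Theorem \ref{thm:criterion} is derived in Section \ref{sec:criterion}. Its hypotheses are checked in Sections \ref{sec:generic} and \ref{sec:linear}, which gives Theorem \ref{thm:linear}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Appendix \ref{app} recalls the application to automatic numbers.

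\section{Two theorems on linear relations}\label{sec:results}

\subsection{Relations of small height}
The first result involves no functional equation. Let $\z=(z_1,\ldots,z_r)$. An \emph{algebraic function} on an open polydisc of $\C^r$ is a holomorphic function that is algebraic over $\C(\z)$.

\begin{defi}
Holomorphic functions $g_1,\ldots,g_m$ on an open polydisc $\Delta$ are \emph{strongly independent} if, for every open polydisc $U\subset\Delta$ and all algebraic functions $a_1,\ldots,a_m$ on $U$, the relation $\sum_j a_jg_j=0$ forces $a_1=\cdots=a_m=0$.
\end{defi}

\begin{defi}
A sequence $(\x_k)$ in $\Q^r$ is \emph{generic} if, for every nonzero $P\in\Q[\z]$, one has $P(\x_k)\neq0$ for all large $k$.
\end{defi}

Below, $\|\cdot\|$ is the maximum norm and $h$ is the logarithmic Weil height.

\begin{thm}\label{thm:criterion}
Let $K\subset\C$ be a number field. Let $g_1,\ldots,g_m\in K\{\z\}$ be convergent and strongly independent on a polydisc $\Delta$ centred at the origin. Let $(\x_k)$ be a generic sequence in $K^r$ and $(\y_k)$ a sequence of nonzero vectors of $K^m$. Assume that, for some real numbers $t_k\to+\infty$,
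\[
\|\x_k\|\leq e^{-t_k}\qquad\text{and}\qquad h(\x_k)+h(\y_k)=O(t_k).
\]
Then $y_{k,1}g_1(\x_k)+\cdots+y_{k,m}g_m(\x_k)\neq0$ for all large $k$.
\end{thm}

\subsection{Products of values of Mahler functions}
The two cases of Theorem \ref{thm:main} will be treated together.

\begin{defi}
Let $q_i\geq2$ be integers and $\beta_i\in\Q$, $0<|\beta_i|<1$. The pairs $(q_1,\beta_1),\ldots,(q_r,\beta_r)$ are \emph{independent} if, for every set of indices $I$ such that the $q_i$, $i\in I$, are pairwise multiplicatively dependent, the numbers $\beta_i$, $i\in I$, are multiplicatively independent.
\end{defi}

The pairs $(q_i,\alpha_i)$ are independent under either of the assumptions (i) and (ii). Independence is preserved when some pairs are deleted, and when each $\beta_i$ is replaced by a positive power of itself.

\begin{thm}\label{thm:linear}
Let $K\subset\C$ be a number field. For $1\leq i\leq r$, let $\g_i$ be a column vector whose coordinates $g_{i,1},\ldots,g_{i,m_i}\in K\{z\}$ are linearly independent over $K(z)$, and such that
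\begin{equation}\label{eq:system}
\g_i(z)=A_i(z)\,\g_i(z^{q_i}),\qquad A_i\in{\rm GL}_{m_i}(K(z)).
\end{equation}
Let $\rho\in(0,1)$ be so small that, for $0<|z|<\rho$, every $\g_i(z)$ converges and every $A_i(z)$ is defined and invertible. If the pairs $(q_i,\beta_i)$ are independent and $|\beta_i|<\rho$ for all $i$, then the $m_1\cdots m_r$ numbers
\[
g_{1,j_1}(\beta_1)\cdots g_{r,j_r}(\beta_r),\qquad 1\leq j_i\leq m_i,
\]
are linearly independent over $\Q$.
\end{thm}

\subsection{New and old ingredients}
Iterating \eqref{eq:system} turns one linear relation between values into a sequence of relations $\y_k\,\g(\x_k)=0$, with $\x_k\to\boldsymbol0$. All proofs in Mahler's tradition start in this way. In \cite{AF20}, one then builds a Pad\'e approximant to the powers of a linear form $F$, and has to divide it by a power of $F$ at points where $F$ vanishes. This division is controlled by relation matrices and by estimates for Taylor coefficients away from the origin. The relation matrices require an ideal that is stable under the Mahler transformations. That leads to piecewise syndetic sets, and to a vanishing theorem whose proof uses Szemer\'edi's theorem and, through \cite{CZ05}, the subspace theorem.

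We know of two simplifications. The article \cite{AF23} works in one variable, where no Ramsey theory is needed, and keeps the relation matrices and the Taylor estimates. The closest work is the preprint of Nishioka, Tanaka, and Tanuma \cite{NTT}, which we describe from its abstract. They observe that a vanishing theorem for polynomials is enough, and prove it without the theorems of Szemer\'edi and Corvaja--Zannier. They also give an elementary vanishing theorem for several $q_i$, and they simplify the proof of algebraic independence in the case of a single transformation.

The main new point here is to replace the whole transcendence construction, for any number of transformations. After rescaling $\y_k$, we view $(\x_k,\y_k)$ as one point tending to the origin. A norm then produces a single power series that vanishes along a generic sequence. Nothing has to be divided and no ideal has to be stable. We may therefore pass to arbitrary subsequences, and Zariski density is the only nonvanishing property required of the points $\x_k$. We obtain it by counting irreducible factors.

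Several ideas are borrowed. Passing from a power series to a polynomial by an auxiliary construction and Liouville's inequality, as in Lemma \ref{lem:vanishing}, goes back to Masser's vanishing theorem \cite{Ma82}. The ideal of polynomials that vanish along the iterated data is used in \cite{AF20}. Lemma \ref{lem:generic} is a weak form of the vanishing theorems mentioned above, and translation by roots of unity, which we use to prove it, is a classical device for subvarieties of tori. Lemma \ref{lem:strong} expresses the known fact that Mahler functions generate regular extensions (see \cite{AF17} and \cite[Theorem 5.1.7]{NiBook}). The removal of poles in Section \ref{sec:main} follows \cite{AF17}. All of these are proved below in the form we need. Refinements of Theorem \ref{thm:main} to pairwise multiplicatively independent points are deduced from the results of \cite{AF20} in \cite{AFadd,AF26}; we do not consider them here.

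\section{Notation}\label{sec:notation}

For $\bmu\in\Z^r$, we put $\z^\bmu=z_1^{\mu_1}\cdots z_r^{\mu_r}$. The \emph{exponents} of a polynomial are the $\bmu$ for which the coefficient of $\z^\bmu$ is nonzero. The \emph{order} of a power series is the least total degree of its monomials.

Algebraic functions remain algebraic when some variables are frozen. Indeed, to freeze a variable $w$ at $c$, divide a nontrivial polynomial equation of the function by the largest possible power of $w-c$, and then set $w=c$.

For $\x\in\Q^n$, we let $h(\x)$ be the absolute logarithmic Weil height of $(1:x_1:\cdots:x_n)$. The height of a matrix is that of the tuple of its entries. We use the following standard facts (see \cite[Chapter 3]{Wa00}). One has $h(\x)\leq h(\x,\y)\leq h(\x)+h(\y)$, and $h(a^n)=|n|h(a)$ for $a\neq0$ and $n\in\Z$. If $M$ has $m$ columns and $\otimes$ denotes the Kronecker product, then
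\begin{equation}\label{eq:hmat}
\begin{split}
h(M\otimes M')&\leq h(M)+h(M'),\\
h(MM')&\leq h(M)+h(M')+\log m.
\end{split}
\end{equation}
For a fixed polynomial $P$ over $\Q$ of total degree at most $D$,
\begin{equation}\label{eq:hpol}
h(P(\x))\leq Dh(\x)+O(1).
\end{equation}
Hence $h(A(a))=O(h(a)+1)$ for a fixed matrix $A$ over $\Q(z)$, whenever $A(a)$ is defined. Finally, a nonzero element $a$ of a number field $K\subset\C$ satisfies Liouville's inequality
\begin{equation}\label{eq:liouville}
\bigl|\log|a|\bigr|\leq[K:\mathbb Q]\,h(a).
\end{equation}

To check that a sequence in $K^r$ is generic, it is enough to test polynomials over $K$, as one sees by expanding coefficients in a basis of $\Q$ over $K$. We record two more elementary facts.

\begin{lem}\label{lem:extract}
{\rm(a)} Every Zariski dense subset of $\Q^r$ contains a generic sequence.

{\rm(b)} Let $F$ be a subfield of $\Q$. Every sequence in $F^r$ has a subsequence along which each polynomial of $F[\z]$ is either eventually zero or eventually nonzero. The polynomials that are eventually zero then form a prime ideal.
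\end{lem}

\begin{proof}
The nonzero polynomials can be listed as $P_1,P_2,\ldots$. For (a), take the $k$th point outside the zero set of $P_1\cdots P_k$. For (b), extract a suitable subsequence for $P_1,P_2,\ldots$ in turn and take the diagonal subsequence. The ideal is prime because a product of eventually nonzero polynomials is eventually nonzero.
\end{proof}

\begin{lem}\label{lem:sections}
Let $F$ be a subfield of $\C$ and let $\phi_1,\ldots,\phi_m\in F((z))$ be linearly independent over $F(z)$. Then, for every integer $n\geq1$, the series $\phi_1(z^n),\ldots,\phi_m(z^n)$ are linearly independent over $\C(z)$.
\end{lem}

\begin{proof}
Consider a nontrivial relation with coefficients in $\C[z]$. Expanding in a basis of $\C$ over $F$ gives one with coefficients in $F[z]$. Keeping only the powers of $z$ in a suitable class modulo $n$, and dividing by a power of $z$, gives one with coefficients in $F[z^n]$. This contradicts the assumption.
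\end{proof}

\section{A vanishing lemma}\label{sec:vanishing}

\begin{lem}\label{lem:vanishing}
Let $K\subset\C$ be a number field and let $(\bu_k)$ be a generic sequence in $K^s$. Assume that $\|\bu_k\|\leq e^{-t_k}$ and $h(\bu_k)=O(t_k)$, where $t_k\to+\infty$. If $G\in K\{u_1,\ldots,u_s\}$ vanishes at $\bu_k$ for all large $k$, then $G=0$.
\end{lem}

\begin{proof}
Suppose that $G\neq0$ and let $v$ be its order. Let $S_p$ be the quotient of $K[[\bu]]$ by the ideal of series of order at least $p$. Orders add under multiplication, so for $p>v$, multiplication by $G$ embeds $S_{p-v}$ into $S_p$. Thus
\[
\dim_K S_p/GS_p=\binom{p+s-1}{s}-\binom{p-v+s-1}{s}=O(p^{s-1}).
\]
Fix a positive integer $C$ such that $[K:\mathbb Q]\,h(\bu_k)\leq(C-1)t_k$ for all large $k$. The polynomials of degree at most $D$ form a space of dimension at least $D^s/s!$, which exceeds $\dim_K S_{CD}/GS_{CD}$ when $D$ is large. Fix such a $D\geq1$. There are then $P,Q\in K[\bu]$, with $P\neq0$ and $\deg P\leq D$, such that the convergent series $P-QG$ has order at least $CD$. Evaluating it at $\bu_k$, for large $k$, gives
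\[
\log|P(\bu_k)|\leq-CDt_k+O(1).
\]
Since the sequence is generic, $P(\bu_k)\neq0$ for large $k$. By \eqref{eq:hpol} and \eqref{eq:liouville},
\[
\log|P(\bu_k)|\geq-(C-1)Dt_k-O(1).
\]
These two bounds are incompatible as $k\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

Suppose that the conclusion fails. Passing to a subsequence, we have
\begin{equation}\label{eq:relation}
y_{k,1}g_1(\x_k)+\cdots+y_{k,m}g_m(\x_k)=0\qquad\text{for all }k.
\end{equation}
By \eqref{eq:liouville}, $\|\y_k\|\leq e^{O(t_k)}$. Multiplying $\y_k$ by $2^{-\lceil ct_k\rceil}$, with $c$ a large constant, we may assume that $\|\y_k\|\leq e^{-t_k}$. This preserves \eqref{eq:relation} and the bound $h(\y_k)=O(t_k)$.

\subsection*{First step: choice of coordinates}
Apply Lemma \ref{lem:extract}(b) to the points $(\x_k,\y_k)$, and let $\p\subset K[\z,\Y]$ be the resulting prime ideal, where $\Y=(Y_1,\ldots,Y_m)$. Let $E$ be the field of fractions of $K[\z,\Y]/\p$, and let $\eta_j\in E$ be the class of $Y_j$. The $\eta_j$ are not all zero, because $\y_k\neq\boldsymbol0$. The classes of $z_1,\ldots,z_r$ are algebraically independent over $K$, because $(\x_k)$ is generic. After renumbering, $E$ therefore has a transcendence basis over $K$ of the form
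\[
\bu=(z_1,\ldots,z_r,\eta_1,\ldots,\eta_d),\qquad 0\leq d\leq m.
\]
We regard $\bu$ as a tuple of variables and put $\bu_k=(\x_k,y_{k,1},\ldots,y_{k,d})$. No nonzero polynomial of $K[\z,Y_1,\ldots,Y_d]$ lies in $\p$, so $(\bu_k)$ is generic. Moreover, $\|\bu_k\|\leq e^{-t_k}$ and $h(\bu_k)=O(t_k)$.

\subsection*{Second step: taking a norm}
The extension $E/K(\bu)$ is finite. Let $\sigma$ run over its embeddings into an algebraic closure of $E$. With new variables $\X=(X_1,\ldots,X_m)$, the polynomial
\[
\prod_\sigma\bigl(\sigma(\eta_1)X_1+\cdots+\sigma(\eta_m)X_m\bigr)
\]
belongs to $K(\bu)[\X]$ and is divisible by $\sum_j\eta_jX_j$ in $E[\X]$. Since $E=K(\bu)[\eta_1,\ldots,\eta_m]$, one nonzero $b\in K[\bu]$ clears the denominators of this polynomial and of the quotient. We obtain $N\in K[\bu,\X]$ and $M\in K[\z,\Y,\X]$ such that
\begin{equation}\label{eq:norm}
\begin{split}
N(\bu,\X)&=b(\bu)\prod_\sigma\Bigl(\sum_j\sigma(\eta_j)X_j\Bigr)\\
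&=\Bigl(\sum_j\eta_jX_j\Bigr)M(\z,\eta_1,\ldots,\eta_m,\X).
\end{split}
\end{equation}
The equality of the first and last members amounts to finitely many congruences modulo $\p$. Hence, for all large $k$,
\[
N(\bu_k,\X)=\Bigl(\sum_jy_{k,j}X_j\Bigr)M(\x_k,\y_k,\X).
\]
By \eqref{eq:relation}, the series
\[
G(\bu)=N(\bu,g_1(\z),\ldots,g_m(\z))\in K\{\bu\}
\]
vanishes at $\bu_k$ for all large $k$. Lemma \ref{lem:vanishing} shows that $G=0$.

\subsection*{Third step: contradiction}
Take a primitive element of $E/K(\bu)$. On a suitable small polydisc $U\subset\Delta\times\C^d$, the roots of its minimal polynomial are distinct holomorphic functions. We may thus view the $\sigma$ as embeddings of $E$ into the field of meromorphic functions on $U$. After shrinking $U$, all the $\sigma(\eta_j)$ are algebraic functions on $U$. As $G=0$ and $U$ is connected, \eqref{eq:norm} provides a $\sigma$ such that
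\[
\sum_j\sigma(\eta_j)(\bu)\,g_j(\z)=0\qquad\text{on }U.
\]
Some $\sigma(\eta_j)$ is nonzero. Freeze the last $d$ variables at values for which it remains a nonzero function of $\z$. The resulting relation contradicts the strong independence of $g_1,\ldots,g_m$. \qed

\section{Generic sequences of iterates}\label{sec:generic}

Let $(q_1,\beta_1),\ldots,(q_r,\beta_r)$ be independent pairs and $\bbeta=(\beta_1,\ldots,\beta_r)$. For $B\geq1$, let $\cN(B)$ be the set of tuples of positive integers $\n=(n_1,\ldots,n_r)$ such that each $n_i$ is a power of $q_i$ and $\max_i n_i\leq B\min_i n_i$. We write $[\n]\z=(z_1^{n_1},\ldots,z_r^{n_r})$.

\begin{lem}\label{lem:generic}
There exist $B\geq1$ and a sequence $(\n_k)$ in $\cN(B)$ such that $([\n_k]\bbeta)$ is generic. For any such sequence, $n_{k,i}\to\infty$ for every $i$.
\end{lem}

\begin{proof}
The last assertion follows by testing the polynomials $z_i-\beta_i^n$. We prove the first by induction on $r$. For $r=1$, take $n_k=q_1^k$.

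Let $r\geq2$ and $q=\max_i q_i$. For $t\geq1$, the interval $[t,qt]$ contains a power of each $q_i$. In particular, $\cN(q)$ contains tuples whose coordinates are all arbitrarily large. Take a sequence given by the induction hypothesis for the first $r-1$ pairs, and complete it by a power $n_{k,r}$ of $q_r$ in $[n_{k,1},qn_{k,1}]$. We get a sequence $(\n_k)$ in some $\cN(B)$, whose coordinates all tend to infinity. Apply Lemma \ref{lem:extract}(b) to $\x_k=[\n_k]\bbeta$. The resulting prime ideal $\p\subset\Q[\z]$ satisfies
\begin{equation}\label{eq:elim}
\p\cap\Q[z_1,\ldots,z_{r-1}]=\{0\}.
\end{equation}

By Lemma \ref{lem:extract}(a), it suffices to prove that $\{[\n]\bbeta:\n\in\cN(qB)\}$ is Zariski dense. Suppose that a nonzero $P\in\Q[\z]$ vanishes on this set. For every $\n\in\cN(q)$, the nonzero polynomial $P_\n(\z)=P([\n]\z)$ vanishes at all the $\x_k$, so it lies in $\p$. Hence $\p$ contains an irreducible polynomial $R$, which involves $z_r$ by \eqref{eq:elim}. Then
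\[
R\text{ divides }P_\n\qquad\text{for every }\n\in\cN(q),
\]
since otherwise their resultant with respect to $z_r$ would contradict \eqref{eq:elim}.

We claim that the exponents of $R$ lie on a line. If not, there are two differences $\bnu,\bnu'$ of exponents of $R$, and indices $i\neq j$, with $\delta=\nu_i\nu'_j-\nu_j\nu'_i\neq0$. Consider the group of the $n_in_j$ substitutions
\[
(z_i,z_j)\mapsto(\zeta z_i,\omega z_j),\qquad \zeta^{n_i}=\omega^{n_j}=1.
\]
It fixes $P_\n$, so it permutes the irreducible factors of $P_\n$, taken up to scalars. If a substitution fixes $R$ up to a scalar, then $\zeta^{\nu_i}\omega^{\nu_j}=\zeta^{\nu'_i}\omega^{\nu'_j}=1$, whence $\zeta^\delta=\omega^\delta=1$. The orbit of $R$ thus has at least $n_in_j/\delta^2$ elements, and
\[
n_in_j/\delta^2\leq\deg P_\n\leq qn_i\deg P.
\]
This fails for large $\n\in\cN(q)$, which proves the claim.

We can therefore write $R$ as a monomial times $S(\z^\bnu)$, where $\bnu\in\Z^r$ is nonzero and $S$ is a nonzero polynomial in one variable. Passing to a subsequence, $\x_k^\bnu$ is equal to a fixed root $\gamma\neq0$ of $S$. With $I=\{i:\nu_i\neq0\}$, this reads
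\begin{equation}\label{eq:gamma}
\prod_{i\in I}\beta_i^{\nu_in_{k,i}}=\gamma\qquad\text{for all }k.
\end{equation}

Now $\z^\bnu-\gamma$ divides $P_\n$ in the ring of Laurent polynomials. It then divides the sum of the terms of $P_\n$ whose exponents lie in any given class modulo $\Z\bnu$, so no such sum consists of a single term. Hence $P$ has exponents $\bmu\neq\bmu'$, depending on $\n$, such that $((\mu_i-\mu_i')n_i)_{1\leq i\leq r}$ is a nonzero multiple of $\bnu$. For $i,j\in I$, the ratio
\[
\frac{n_i}{n_j}=\frac{\nu_i(\mu_j-\mu'_j)}{\nu_j(\mu_i-\mu'_i)}
\]
thus takes finitely many values as $\n$ runs over $\cN(q)$, while $n_i$ takes infinitely many. So there are $\n,\n'\in\cN(q)$ with $n_i/n'_i=n_j/n'_j\neq1$, and $q_i$ and $q_j$ are multiplicatively dependent. Since the pairs are independent, the $\beta_i$, $i\in I$, are multiplicatively independent. By \eqref{eq:gamma}, $n_{k,i}$ does not depend on $k$ for $i\in I$. This contradicts $n_{k,i}\to\infty$.
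\end{proof}

\section{Proof of Theorem \ref{thm:linear}}\label{sec:linear}

We first check the functional hypothesis of Theorem \ref{thm:criterion}.

\begin{lem}\label{lem:strong}
Under the assumptions of Theorem \ref{thm:linear}, the coordinates of
\[
\g(\z)=\g_1(z_1)\otimes\cdots\otimes\g_r(z_r)
\]
are strongly independent on the polydisc $\|\z\|<\rho$.
\end{lem}

\begin{proof}
Assume first that $r=1$, and drop the index $i$. By \eqref{eq:system}, the field $L=\C(z,g_1,\ldots,g_m)$ is stable under $z\mapsto z^q$. Let $L_0$ be the algebraic closure of $\C(z)$ in $L$. We show that $L_0=\C(z)$.

Since $L$ is finitely generated over $\C(z)$, we have $L_0=\C(z,\phi)$ for some $\phi$. Let $T(z,X)$ be its minimal polynomial over $\C(z)$, of degree $d$. By Lemma \ref{lem:sections}, applied to $1,\phi,\ldots,\phi^{d-1}$, the element $\phi(z^q)$ of $L_0$ has degree $d$ as well. It therefore generates $L_0$, and its minimal polynomial is $T(z^q,X)$. Let $\Sigma$ be the finite set of points of $\C^*$ over which $L_0/\C(z)$ ramifies. The map $z\mapsto z^q$ is locally biholomorphic on $\C^*$, so comparing the two generators gives $\Sigma=\{c\in\C^*:c^q\in\Sigma\}$. Thus $|\Sigma|=q|\Sigma|$, and $\Sigma$ is empty. It follows that $\phi$ continues meromorphically along every path in $\C^*$. Being single-valued around $0$, it is single-valued on $\C^*$. As it is algebraic, it is rational, and $L_0=\C(z)$.

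Now suppose that $\sum_ja_jg_j=0$ on some disc, where the $a_j$ are algebraic functions. Let $\theta$ generate $\C(z,a_1,\ldots,a_m)$ over $\C(z)$, with degree $D$. A monic factor over $L$ of the minimal polynomial of $\theta$ has its coefficients in $L_0=\C(z)$. Hence $1,\theta,\ldots,\theta^{D-1}$ are linearly independent over $L$. Writing $a_j=\sum_{l<D}a_{j,l}\theta^l$ with $a_{j,l}\in\C(z)$, we get $\sum_ja_{j,l}g_j=0$ for every $l$. By Lemma \ref{lem:sections} with $n=1$, all the $a_{j,l}$ vanish. This settles the case $r=1$.

The general case follows by induction. Let $(g_j(z))$ and $(\tilde g_l(\z'))$ be strongly independent families in disjoint sets of variables, and suppose that $\sum_{j,l}a_{j,l}(z,\z')g_j(z)\tilde g_l(\z')=0$ on a polydisc, with algebraic $a_{j,l}$. Freezing $\z'$ shows that $\sum_la_{j,l}(z,\z')\tilde g_l(\z')=0$ for every $j$. Freezing $z$ in these relations shows that every $a_{j,l}$ is zero.
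\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Suppose that $\y\,\g(\bbeta)=0$ for a nonzero row vector $\y$ over $\Q$. Enlarge $K$ so that it contains the coordinates of $\y$ and $\bbeta$. When $n$ is a power of $q_i$, put
\[
A_{i,n}(z)=A_i(z)A_i(z^{q_i})\cdots A_i(z^{n/q_i}),
\]
with $A_{i,1}$ the identity matrix, so that $\g_i(z)=A_{i,n}(z)\g_i(z^n)$. The matrix $A_{i,n}(\beta_i)$ is invertible by the choice of $\rho$. Its factor $A_i(\beta_i^{q_i^l})$ has height $O(q_i^l)$. Using \eqref{eq:hmat} and summing a geometric series, we get $h(A_{i,n}(\beta_i))=O(n)$.

Let $(\n_k)$ be given by Lemma \ref{lem:generic}, and set
\[
\x_k=[\n_k]\bbeta,\qquad
\y_k=\y\,\bigl(A_{1,n_{k,1}}(\beta_1)\otimes\cdots\otimes A_{r,n_{k,r}}(\beta_r)\bigr).
\]
Then $(\x_k)$ is generic, $\y_k\neq\boldsymbol0$, and $\y_k\,\g(\x_k)=\y\,\g(\bbeta)=0$ for all $k$. Put $t_k=\log(1/\rho)\min_in_{k,i}$. We have $t_k\to+\infty$ and $\|\x_k\|\leq e^{-t_k}$. Since $\n_k\in\cN(B)$, we also have
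\[
h(\x_k)+h(\y_k)=O(\max_in_{k,i})=O(t_k).
\]
In view of Lemma \ref{lem:strong}, this contradicts Theorem \ref{thm:criterion}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $\xi_i=f_i(\alpha_i)$ and assume that no $\xi_i$ lies in $\mathbb K$. Fix an integer $d\geq1$. It is enough to show that the monomials $\xi_1^{j_1}\cdots\xi_r^{j_r}$, $0\leq j_i\leq d$, are linearly independent over $\Q$.

\subsection*{First step: reduction to a number field}
Let $f$ satisfy \eqref{eq:mahler} and put $v=\max_j\deg p_j$. A nonzero formal power series solution of \eqref{eq:mahler} has order at most $v$, because two nonzero terms of the equation must have the same order. Let $\sigma$ be an automorphism of $\Q$ that fixes the coefficients of the $p_j$ and the first $v+1$ coefficients of $f$. Then $f^\sigma-f$ is a solution of order greater than $v$, so it is zero. By Galois theory, the coefficients of $f$ generate a number field.

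Hence the $\alpha_i$ and the coefficients of the $f_i$ generate a number field $K\subset\mathbb K$. By Lemma \ref{lem:sections} with $n=1$, each $f_i$ satisfies a nontrivial $q_i$-Mahler equation over $K[z]$.

\subsection*{Second step: choice of the systems}
The series $f_i(z^{q_i^l})$, $l\geq0$, span a finite-dimensional space over $K(z)$. So do the products of at most $d$ of them, the empty product included. Call this second space $W_i$. It contains $1,f_i,\ldots,f_i^d$ and is stable under $z\mapsto z^{q_i}$. Choose a basis of $W_i$ among these products, and write it as a column vector $\g_i$. By Lemma \ref{lem:sections}, the coordinates of $\g_i(z^n)$ also form a basis of $W_i$ whenever $n$ is a power of $q_i$. In particular, $\g_i$ satisfies a system \eqref{eq:system}. This also gives the meromorphic continuation of $f_i$ to the unit disc.

Take $\rho$ as in Theorem \ref{thm:linear}, and choose a power $n_i$ of $q_i$ such that $\beta_i=\alpha_i^{n_i}$ has modulus less than $\rho$. The pairs $(q_i,\beta_i)$ are independent. Let $V_i\subset\C$ be the $K$-vector space spanned by the coordinates of $\g_i(\beta_i)$. By Theorem \ref{thm:linear}, these coordinates are linearly independent over $\Q$, and the multiplication map
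\begin{equation}\label{eq:tensor}
\Q\otimes_KV_1\otimes_K\cdots\otimes_KV_r\longrightarrow\C
\end{equation}
is injective.

\subsection*{Third step: removal of poles}
We claim that $\xi_i^j\in V_i$ for $0\leq j\leq d$. Write
\[
f_i(z)^j=\boldsymbol a(z)\,\g_i(z^{n_i}),
\]
where $\boldsymbol a$ is a row vector over $K(z)$. This is an identity of meromorphic functions on the disc $|z|^{n_i}<\rho$, which contains $\alpha_i$. Suppose that $\boldsymbol a$ has a pole of order $p\geq1$ at $\alpha_i$. Multiply by $(z-\alpha_i)^p$ and let $z$ tend to $\alpha_i$. Since $f_i$ is well-defined at $\alpha_i$, we obtain a nontrivial linear relation over $K$ between the coordinates of $\g_i(\beta_i)$, which is impossible. Hence $\xi_i^j=\boldsymbol a(\alpha_i)\g_i(\beta_i)\in V_i$.

\subsection*{Fourth step: conclusion}
The elements $1$ and $\xi_i$ of $V_i$ are linearly independent over $K$, since $\xi_i\notin K$. The map $\Q\otimes_KV_i\to\C$ is injective, so they are linearly independent over $\Q$. In other words, $\xi_i$ is transcendental. Therefore $1,\xi_i,\ldots,\xi_i^d$ are linearly independent elements of $V_i$. The injectivity of \eqref{eq:tensor} now shows that the monomials $\xi_1^{j_1}\cdots\xi_r^{j_r}$, $0\leq j_i\leq d$, are linearly independent over $\Q$. \qed

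\appendix
\section{Automatic numbers in independent bases}\label{app}

We recall how the application that motivated \cite{AF20} follows. A real number is \emph{automatic in base $b$} if the digits of its base-$b$ expansion form a $q$-automatic sequence for some $q\geq2$.

\begin{coro}[Adamczewski--Faverjon]
Let $b_1,\ldots,b_r\geq2$ be multiplicatively independent integers. If $\xi_i$ is irrational and automatic in base $b_i$ for every $i$, then $\xi_1,\ldots,\xi_r$ are algebraically independent. In particular, a real number that is automatic in two multiplicatively independent bases is rational.
\end{coro}

\begin{proof}
By \cite{Co68}, the generating series of a $q$-automatic sequence of integers is a $q$-Mahler function. Up to adding an integer, $\xi_i$ is thus the value at $1/b_i$ of a Mahler function with bounded integer coefficients. Apply case (i) of Theorem \ref{thm:main} with $\mathbb K=\mathbb Q$.
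\end{proof}

\end{document}
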